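\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbh}{\mathbb{H}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Existence of generalized covering spaces]{The existence of generalized covering spaces is independent of ZFC}
\author{Claude}
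\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized covering map has the unique lifting properties of a classical covering map, but need not be locally trivial. Brazas and Fischer characterized the generalized covering subgroups of the fundamental group of a metric space by a closure operator defined through test maps. We determine how complicated this closure can be. We construct an explicit two-dimensional path-connected continuum that has a nontrivial generalized covering if and only if there is a non-constructible real. For an explicit Peano continuum, it is likewise independent of ZFC whether generalized coverings detect more loops than classical coverings do. In ZFC, the closure of the trivial subgroup is always a $\bS^1_2$ set, every $\bS^1_2$ set is realized by a family of loops in a Peano continuum, and $\omega_1$ rounds of test maps can be necessary. Admitting a generalized universal covering is a $\bP^1_2$-complete property of Peano continua.
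\end{abstract}
\maketitle

\section{Introduction and Preliminaries}\label{section1}

\subsection{Introduction}
Over a path-connected, locally path-connected, semilocally simply connected space $X$, the existence of covering spaces is never in doubt: each subgroup of $\pi_1(X,x_0)$ belongs to one \cite{Spanier}. For spaces with complicated local structure, Fischer and Zastrow \cite{FZ} proposed to keep the unique lifting properties of a covering map and to give up local triviality; see \cite{Brazas} for arbitrary subgroups. One-dimensional and planar continua then have simply connected coverings. In general, however, only some subgroups belong to a generalized covering, and the obvious necessary condition is not sufficient \cite{VZ}. This leaves the following basic questions about a given space $X$.
\begin{enumerate}
\item Does $X$ have any nontrivial generalized covering?
\item Which loops in $X$ lift to loops in every generalized covering?
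\item Do the generalized coverings of $X$ detect a loop that no classical covering detects?
\item Does $X$ have a generalized universal covering?
\end{enumerate}
Brazas and Fischer \cite{BF} reduced these questions, for metric spaces, to the study of one closure operator on the subgroups of $\pi_1(X,x_0)$. They pointed out that a closure may have to be built in more than one step \cite[Remark 3.16]{BF}. One would like to know whether the closure can be computed, or replaced by something simpler, such as a topological closure or the kernel of a map to a better space.

In this paper we show that it cannot. For certain explicit compact two-dimensional spaces, the axioms of set theory do not decide (1) and (3). For (2) and (4) we find the exact descriptive complexity, which is the largest that the test map description allows. The mechanism is that a Hawaiian earring acts as an inference rule with infinitely many premises: if each of its circles lifts to a loop, so does their infinite product. We join a compact family of earrings by $2$-cells so that these rules carry out induction along well-founded trees. An infinite branch of a tree, on the other hand, produces a generalized covering.

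Descriptive set theory entered the study of fundamental groups with Shelah's theorem \cite{Shelah}. Ajtai and Becker showed that path connectedness of compact subsets of $\bbr^3$ is $\bP^1_2$-complete, and Becker did the same for simple connectedness in $\bbr^4$; see \cite{Becker} and \cite[Section 37]{Kechris}. Corson \cite{Corson} studied the complexity of natural subgroups of $\pi_1$, such as the shape kernel, and Wu \cite{Wu} that of the homotopy relation on loops. That relation is always analytic. The subgroup in (2) lies one projective level higher, and this is what permits independence. Our passage to Peano continua is related to the work of Brazas and Kent \cite{BK} on tree-graded spaces. More specific credit is given where the ideas are used.

The rest of Section~\ref{section1} states the results and the facts we quote. Section~\ref{section2} proves the upper bound for the closure. Section~\ref{section3} introduces fans of Hawaiian earrings, and Section~\ref{section4} uses them to prove the independence theorem. Section~\ref{section5} transfers the results to Peano continua. Section~\ref{section6} treats generalized universal coverings.

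\subsection{Results}
Call a generalized covering \textit{trivial} if it is a bijection. Let $\kappa(X)\trianglelefteq\pi_1(X,x_0)$ consist of the classes that lift to loops in every generalized covering of $X$, and put $\Gal(X)=\pi_1(X,x_0)/\kappa(X)$. This is the deck group of the largest generalized covering of $X$.

\begin{theorem}\label{thmA}
There is a two-dimensional path-connected continuum $X$, defined without parameters, for which ZFC proves that the following are equivalent:
\begin{enumerate}
\item $X$ has a five-sheeted generalized covering,
\item $X$ has a nontrivial generalized covering,
\item there is a non-injective Serre fibration $E\to X$ with unique path lifting and with $E$ path connected,
\item there is a non-constructible real.
\end{enumerate}
Hence, if ZFC is consistent, it neither proves nor refutes that $X$ has a nontrivial generalized covering.
\end{theorem}

For a Peano continuum $X$, let $\pi^s(X)$ consist of the classes that lift to loops in every classical covering. This is the kernel of $\pi_1(X,x_0)\to\check{\pi}_1(X,x_0)$ \cite{BFabel}, and it contains $\kappa(X)$.

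\begin{theorem}\label{thmB}
There is a two-dimensional Peano continuum $X$, defined without parameters, with the following properties.
\begin{enumerate}
\item If every real is constructible, then $\kappa(X)=\pi^s(X)$ and $\Gal(X)$ embeds in the Hawaiian earring group.
\item Otherwise, $\kappa(X)\neq\pi^s(X)$ and $\Gal(X)$ contains the alternating group $\Alt_5$.
\end{enumerate}
\end{theorem}

The remaining results need no set-theoretic hypothesis. Let $\mcc$ be the Cantor set. A group is \textit{$\bS^1_2$-presented} if it is isomorphic to $\langle\mcc\mid x_1x_2=x_3\text{ for }(x_1,x_2,x_3)\in A\rangle$ for a $\bS^1_2$ set $A\subseteq\mcc^3$.

\begin{theorem}\label{thmC}
For every path-connected Polish space $X$, the subgroup $\kappa(X)$ is $\bS^1_2$ and $\Gal(X)$ is $\bS^1_2$-presented. Conversely:
\begin{enumerate}
\item For every $\bS^1_2$ set $A\subseteq\mcc$, there is a two-dimensional Peano continuum $X$ with a continuous family of loops $(\gamma_x)_{x\in\mcc}$ such that $[\gamma_x]\in\kappa(X)$ if and only if $x\in A$.
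\item Every $\bS^1_2$-presented group is a retract of $\Gal(X)$ for some two-dimensional path-connected continuum $X$, and a subgroup of $\Gal(X')$ for some two-dimensional Peano continuum $X'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corC}
There is a Peano continuum $X$ for which the closure of the trivial subgroup takes exactly $\omega_1$ steps, and for which $\kappa(X)$ is not the kernel of the homomorphism induced by any map from $X$ to a Polish space.
\end{corollary}

\begin{theorem}\label{thmD}
Each of the following is a $\bP^1_2$-complete property of Peano continua: being $1$-$UV_0$, admitting a generalized universal covering, having transfinite path products, having transfinite products, and being homotopically Hausdorff.
\end{theorem}

The table below summarizes the picture. Its negative entries follow from Shoenfield's absoluteness theorem. They explain why Theorem~\ref{thmA} involves neither a Peano continuum nor a universal covering.
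\[
\begin{array}{l|l|l|c}
\text{Statement}&X&\text{Upper bound}&\text{Changed by forcing?}\\ \hline
\kappa(X)\neq\pi_1(X)&\text{continuum}&\bS^1_3&\text{yes (Thm. \ref{thmA})}\\
\kappa(X)=\pi^s(X)&\text{Peano}&\bP^1_3&\text{yes (Thm. \ref{thmB})}\\
\kappa(X)\neq\pi_1(X)&\text{Peano}&\bP^1_2&\text{no (Prop. \ref{peanoabsolute})}\\
{[\gamma]\in\kappa(X)}&\text{Peano}&\bS^1_2\text{, attained}&\text{no (Thm. \ref{thmC})}\\
\kappa(X)=1&\text{Peano}&\bP^1_2\text{, attained}&\text{no (Thm. \ref{thmD})}
\end{array}
\]
Being two-dimensional, our examples embed in $\bbr^5$. We make no claim about subsets of $\bbr^3$.

\subsection{Notational considerations}
Maps are continuous, compacta and continua are metrizable, and $\bbn=\{1,2,\dots\}$. We write $f_\#$ for the induced homomorphism, $\alpha^-$ for the reverse of a path, and $D^2$ for the closed unit disk. We omit basepoints when they are clear, and sometimes write a loop for its homotopy class. A loop based anywhere is said to lie in a normal subgroup $N$ if its conjugate by a path from the basepoint does.

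The Hawaiian earring $\bbh=\bigcup_nC_n$ has basepoint $b_0$. The loop $\ell_n$ runs once around the circle $C_n$, and $\ell_\infty=\ell_1\cdot\ell_2\cdots$ is the infinite concatenation. The space $\bbh^+$ is $\bbh$ together with an arc $\iota$ from a new basepoint $b_0^+$ to $b_0$. Put $c_n=[\iota\cdot\ell_n\cdot\iota^-]$, and let $w_n:\pi_1(\bbh^+)\to\mathbb{Z}$ be the winding number around $C_n$.

We follow \cite{Kechris} for descriptive set theory. A set is $\bS^1_2$ if it is the projection of a coanalytic set, and $\bP^1_2$ if its complement is $\bS^1_2$. A subgroup of $\pi_1(X)$ is called analytic, $\bS^1_2$, etc., if the loops representing its elements form such a subset of the loop space $\Omega(X,x_0)$. Properties of compacta are regarded as subsets of the hyperspace of the Hilbert cube, and completeness refers to Borel reductions.

Let $\Tr$ be the compact space of trees on $\bbn$. If $A\subseteq\mcc^k$ is $\bS^1_2$, then there is a map $T:\mcc^k\times\mcc\to\Tr$ such that
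\begin{equation}\label{normalform}
x\in A\iff T(x,y)\text{ has no infinite branch for some }y\in\mcc.
\end{equation}
If $A$ has a $\Sigma^1_2$ definition without parameters, then $T$ can be taken computable. By a theorem of G\"odel, the set of constructible elements of $\mcc$ has such a definition. By G\"odel and Cohen, the statement that this set is all of $\mcc$ is independent of ZFC. See \cite[Chapters 13, 14, 25]{Jech}.

\subsection{Generalized covering maps and the closure operator}
\begin{definition}
A map $p:\widehat X\to X$ is a \textit{generalized covering map} if $\widehat X$ is nonempty, path connected and locally path connected, and the following holds for every $\widehat x\in\widehat X$. Each map $f:(Y,y)\to(X,p(\widehat x))$ from a path-connected, locally path-connected space with $f_\#\pi_1(Y,y)\leq p_\#\pi_1(\widehat X,\widehat x)$ has a unique lift $(Y,y)\to(\widehat X,\widehat x)$. It is \textit{universal} if $\widehat X$ is simply connected.
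\end{definition}

For $H\leq\pi_1(X)$, let $\wt X_H$ be the set of classes $H[\alpha]$ of paths starting at $x_0$, with endpoint projection $p_H:\wt X_H\to X$. A basic neighborhood of $H[\alpha]$ consists of the classes $H[\alpha\cdot\epsilon]$, where $\epsilon$ is a path in a given open neighborhood of $\alpha(1)$.

The test space $\bbd$ of \cite{BF} is the union of $B=[0,1]\times\{0\}$ and the upper semicircles over the intervals $[\frac{j-1}{2^{n-1}},\frac{j}{2^{n-1}}]$, $n\in\bbn$, $1\leq j\leq 2^{n-1}$. Its basepoint is $(0,0)$. Let $\lambda_n$ be the path from $(0,0)$ to $(1,0)$ along the semicircles of level $n$, and let $\lambda_\infty$ be the path along $B$. Let $D\leq\pi_1(\bbd)$ be the countable subgroup represented by finite concatenations of semicircles, and put $d_\infty=[\lambda_1\cdot\lambda_\infty^-]$.

\begin{definition}
A subgroup $H\leq\pi_1(X)$ is \textit{$D$-closed} if $f_\#(d_\infty)\in H$ for every based map $f:\bbd\to X$ with $f_\#(D)\leq H$. It is \textit{$C$-closed} if $f_\#\pi_1(\bbh^+)\leq H$ for every based map $f:\bbh^+\to X$ with $f_\#(c_n)\in H$ for all $n\in\bbn$.
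\end{definition}

These are the $(D,d_\infty)$-closed and $(C,c_\tau)$-closed subgroups of \cite{BF}; see Corollary 2.14 and Proposition 3.7 there. A space is \textit{$1$-$UV_0$} if every neighborhood $U$ of a point contains a neighborhood $V$ of that point such that each loop in $V$ that is null-homotopic in the space is null-homotopic in $U$. We use the other local properties in Theorem~\ref{thmD} only through the next theorem.

\begin{theorem}[Brazas--Fischer \cite{BF}]\label{BFthm}
Let $X$ be a path-connected metrizable space and $H\leq\pi_1(X)$.
\begin{enumerate}
\item The subgroup $H$ equals $p_\#\pi_1(\widehat X)$ for some generalized covering $p$ if and only if it is $D$-closed. In that case $p_H$ is such a covering (Lemma 1.4, Theorem 4.13).
\item Intersections, path conjugates, and preimages under induced homomorphisms of $D$-closed subgroups are $D$-closed (Section 2, Proposition 4.10).
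\item If $H$ is $D$-closed, then $H$ is $C$-closed, and $f_\#(D)\leq H$ implies $f_\#\pi_1(\bbd)\leq H$ for based maps $f:\bbd\to X$ (Proposition 7.6, Lemma 4.11, Corollary 2.14).
\item Each property in Theorem~\ref{thmD} implies the next. Each of the last four has the form ``every based map $f:\mathbb{T}\to X$ with $f_\#(T)=1$ has $f_\#(g)=1$'' for a fixed Peano continuum $\mathbb{T}$, countable subgroup $T$, and element $g$ (Section 1.2, Theorem 6.9).
\item $X$ is homotopically Hausdorff if and only if every map $f:\bbh\to X$ for which all $f\circ\ell_n$, $n\in\bbn$, are null-homotopic is trivial on $\pi_1$ (Corollary 3.9).
\end{enumerate}
\end{theorem}

By (1) and (2), $\kappa(X)$ is the smallest $D$-closed subgroup, denoted $cl_{D,d_\infty}(1)$ in \cite{BF}. Also $f_\#\kappa(X)\leq\kappa(Y)$ for every based map $f:X\to Y$.

\section{The closure as a transfinite induction}\label{section2}

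Put $\kappa_0=1$. Let $\kappa_{\xi+1}$ be generated by $\kappa_\xi$ and all $f_\#(d_\infty)$ with $f_\#(D)\leq\kappa_\xi$, and take unions at limit ordinals. The number of steps taken by the closure is the least $\xi$ with $\kappa_\xi=\kappa(X)$.

\begin{proposition}\label{upper}
Let $X$ be a path-connected Polish space. Then $\kappa_{\omega_1}=\kappa(X)$, and $\kappa_\xi$ is analytic for $\xi<\omega_1$. Moreover, $\kappa(X)$ is $\bS^1_2$ and $\Gal(X)$ is $\bS^1_2$-presented.
\end{proposition}

\begin{proof}
Every $\kappa_\xi$ lies in $\kappa(X)$. Since $D$ is countable, $f_\#(D)\leq\kappa_{\omega_1}$ implies $f_\#(D)\leq\kappa_\xi$ for some countable $\xi$. So $\kappa_{\omega_1}$ is $D$-closed and equals $\kappa(X)$. Homotopy of loops is an analytic relation, and analytic sets are closed under projections and countable unions and intersections. By induction, $\kappa_\xi$ is analytic for countable $\xi$.

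A \textit{derivation} is a sequence of loops $(\gamma_i)_{i\in\bbn}$ with a well-founded relation $\prec$ on $\bbn$ such that, for each $i$, one of the following holds:
\begin{enumerate}
\item $[\gamma_i]=1$,
\item $[\gamma_i]=[\gamma_j][\gamma_k]^{-1}$ for some $j,k\prec i$,
\item $[\gamma_i]=f_\#(d_\infty)$ for some $f:\bbd\to X$ with $f_\#(D)\subseteq\{[\gamma_j]\mid j\prec i\}$.
\end{enumerate}
By induction along $\prec$, every class that occurs in a derivation lies in $\kappa(X)$. Countably many derivations can be merged into one, so the classes that occur in derivations form a $D$-closed subgroup. This subgroup is therefore $\kappa(X)$. Conditions (1)--(3) are analytic and well-foundedness is coanalytic, so $\kappa(X)$ is $\bS^1_2$.

Finally, choose a Borel surjection $x\mapsto\alpha_x$ from $\mcc$ to $\Omega(X,x_0)$. The triples with $\alpha_{x_1}\cdot\alpha_{x_2}\cdot\alpha_{x_3}^-\in\kappa(X)$ form a $\bS^1_2$ set. The corresponding relations identify generators with the same image in $\Gal(X)$ and impose its multiplication table.
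\end{proof}

For compact subsets $X$ of the Hilbert cube, this definition of $\kappa(X)$ is uniform in $X$, because ``$f$ has image in $X$'' is a closed condition on $(f,X)$.

\section{A fan of Hawaiian earrings}\label{section3}

We attach $2$-cells in compact families.

\begin{lemma}\label{attach}
Let $Y$ be a path-connected continuum, $R$ a zero-dimensional compactum, and $\phi:R\times S^1\to Y$ a map. Then $X=Y\cup_\phi(R\times D^2)$ is a path-connected continuum with $\dim X\leq\max\{\dim Y,2\}$. The homomorphism $\pi_1(Y)\to\pi_1(X)$ is onto, and its kernel is the normal closure of the loops $\phi(r,\cdot)$, $r\in R$.
\end{lemma}

\begin{proof}
An adjunction space of compacta is a compactum, and the dimension bound is the countable closed sum theorem. The open set $U=X\setminus(R\times\{0\})$ deformation retracts radially onto $Y$. Since $R$ is totally disconnected, the path components of the open set $V=R\times\operatorname{int}D^2$ are open disks. Each contains exactly one path component of $U\cap V$, a punctured disk. The van Kampen theorem for fundamental groupoids \cite{Brown} now gives the result, just as it does for a discrete set of $2$-cells.
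\end{proof}

\begin{definition}
For a zero-dimensional compactum $Z$, the \textit{fan} over $Z$ is the one-dimensional path-connected continuum
\[Y_Z=(Z\times\bbh^+)/(Z\times\{b_0^+\}),\]
based at the collapsed set. For $z\in Z$, let $G_z$ be the fundamental group of $\{z\}\times\bbh^+$. Let $e(z)$ and $e_n(z)$ be the copies of $\iota\cdot\ell_\infty\cdot\iota^-$ and $\iota\cdot\ell_n\cdot\iota^-$ in this subspace.
\end{definition}

The fan is covered by two open sets: the open cone on $Z$ formed by the half-open whiskers, and $Z\times(\bbh^+\setminus\{b_0^+\})$. Each path component of the second set meets the cone in an open arc. The van Kampen theorem therefore gives
\[\pi_1(Y_Z)=\mathop{\ast}_{z\in Z}G_z.\]
In particular, a homomorphism on $\pi_1(Y_Z)$ may be prescribed on each $G_z$ separately, with no continuity in $z$.

\begin{definition}
A homomorphism $\theta:\pi_1(Y_Z)\to Q$ is \textit{elementary} if for each $z\in Z$ there are $a\in Q$ and $n\in\bbn$ such that $\theta(g)=a^{w_n(g)}$ for all $g\in G_z$.
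\end{definition}

\begin{lemma}\label{elementary}
Let $X=Y_Z\cup_\phi(R\times D^2)$. Suppose that an elementary homomorphism kills every attaching loop, and let $\theta:\pi_1(X)\to Q$ be the induced homomorphism. Then $\theta^{-1}(Q')$ is $D$-closed for every $Q'\leq Q$. In particular, $\kappa(X)\leq\ker\theta$.
\end{lemma}

\begin{proof}
We first find, for each $x\in X$, a neighborhood $U_x$ such that every loop in $U_x$ based at $x$ lies in $\ker\theta$. Consider the point $(z,b_0)$ of $Y_Z$, with $n$ as in the definition. Let $O$ be a small open ball about $b_0$ in $\bbh^+$ that does not contain $C_n$. A loop in $Z\times O$ based at $(z,b_0)$ stays in $\{z\}\times O$ and has winding number zero around $C_n$, so it lies in $\ker\theta$. Every other point of $Y_Z$ has a neighborhood in $Y_Z$ with contractible path components. For $x\in Y_Z$, let $U_x$ be the preimage of the chosen neighborhood under the radial retraction. For $x\notin Y_Z$, let $U_x=R\times\operatorname{int}D^2$.

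Now let $f:\bbd\to X$ satisfy $\theta f_\#(D)\leq Q'$. For each $t\in B$, choose a path-connected open neighborhood $V_t$ in $\bbd$ with $f(V_t)\subseteq U_{f(t)}$. For large $k$, each semicircle of level $k$ lies, together with the interval below it, in some $V_t$. The class $[\lambda_k\cdot\lambda_\infty^-]$ is a product of conjugates of the loops so formed, and hence is killed by $\theta f_\#$. Thus $\theta f_\#(d_\infty)=\theta f_\#[\lambda_1\cdot\lambda_k^-]\in Q'$.
\end{proof}

\section{Trees as systems of relations}\label{section4}

\subsection{The tree relations and well-foundedness}
Let $\overline{\bbn}=\bbn\cup\{*\}$ and $\bbs=\bbn^{<\bbn}\cup\{*\}$ be the one-point compactifications of the discrete sets of positive integers and of their finite sequences. Write $sn$ for the sequence $s$ followed by $n$, and put $sn=*$ if $s=*$ or $n=*$. The function $(s,n)\mapsto sn$ is continuous on $\bbs\times\overline{\bbn}$, since the preimage of each finite sequence is empty or a single isolated point. Let $\ell_*$ be the constant loop at $b_0$, and define $e_*(z)$ accordingly. Then $e_n(z)$ depends continuously on $(z,n)\in Z\times\overline{\bbn}$.

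To \textit{impose} a relation $u=v$ between loops is to attach a disk along $u\cdot v^-$. Suppose that $M$ is a zero-dimensional compactum, $T:M\to\Tr$ is a map, and $M\times\bbs\subseteq Z$. The \textit{tree relations} for $T$ are
\begin{align*}
\tag{T1}e_n(m,s)&=e(m,sn)&&\text{for }(m,s,n)\in M\times\bbs\times\overline{\bbn},\\
\tag{T2}e(m,s)&=1&&\text{for }(m,s)\in M\times\bbs\text{ with }s\notin T(m).
\end{align*}
Here $*$ belongs to no tree. The set $\{(m,s)\mid s\in T(m)\}$ is open. So both families are continuous and have zero-dimensional compact parameter spaces, and Lemma~\ref{attach} applies to them.

\begin{lemma}\label{wellfounded}
Suppose that $X$ is obtained from $Y_Z$ by imposing relations that include the tree relations, and that $N\leq\pi_1(X)$ is $C$-closed. If $T(m)$ has no infinite branch, then $e(m,\emptyset)\in N$.
\end{lemma}

\begin{proof}
Suppose $e(m,s)\notin N$. Then $s\in T(m)$ by (T2). Since $N$ is $C$-closed, $e_n(m,s)\notin N$ for some $n\in\bbn$, and so $e(m,sn)\notin N$ by (T1). Starting from $s=\emptyset$, this would produce an infinite branch.
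\end{proof}

Conversely, let $\beta$ be an infinite branch of $T(m)$ and $a$ an element of a group $Q$. We say that $\theta$ \textit{sends $a$ along $\beta$ at $m$} if, for $g\in G_{(m,s)}$,
\[
\theta(g)=\begin{cases}a^{w_n(g)}&\text{if }n\in\bbn\text{ and }sn\text{ is an initial segment of }\beta,\\ 1&\text{if }s\text{ is not an initial segment of }\beta.\end{cases}
\]
Since $w_n(\ell_\infty)=1$, such a homomorphism satisfies
\begin{equation}\label{values}
\theta(e(m,s))=\begin{cases}a&\text{if }s\text{ is an initial segment of }\beta,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Also, $\theta(e_n(m,s))$ is $a$ if $sn$ is an initial segment of $\beta$, and is $1$ otherwise. So $\theta$ respects the tree relations at $m$.

\subsection{The alternating group and the existence of generalized coverings}
To rule out all generalized coverings, we need the triviality of a root $e(m,\emptyset)$ to spread to every node, even in a tree with infinite branches. We arrange this by placing a perfect group at each node.

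\begin{theorem}\label{mainconstruction}
Let $A\subseteq\mcc$ be $\bS^1_2$. There is a two-dimensional path-connected continuum $X_A$, with subgroups $(H_x)_{x\in\mcc}$ generating $\pi_1(X_A)$ and a continuous family of loops $\gamma_x\in H_x$, such that:
\begin{enumerate}
\item If $x\in A$, then $H_x$ lies in every normal $C$-closed subgroup of $\pi_1(X_A)$.
\item If $x\notin A$, then there is a split epimorphism $\theta:\pi_1(X_A)\to\Alt_5$ with $\theta(\gamma_x)\neq1$, under which the preimage of every subgroup is $D$-closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $T$ as in \eqref{normalform}. Put $M=\mcc\times\mcc\times\Alt_5$ and $Z=M\times\bbs$, and set $T(x,y,a)=T(x,y)$. Form $X_A$ from $Y_Z$ by imposing the tree relations and
\begin{align*}
\tag{R1}e(x,y,a,s)\,e(x,y,b,s)&=e(x,y,ab,s),\\
\tag{R2}e(x,y,b,s)\,e(x,y,a,sn)\,e(x,y,b,s)^{-1}&=e(x,y,bab^{-1},sn),\\
\tag{R3}e(x,y,a,\emptyset)&=e(x,y',a,\emptyset),
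\end{align*}
for all $x,y,y'\in\mcc$, $a,b\in\Alt_5$, $s\in\bbs$ and $n\in\overline{\bbn}$. The parameter space $R$ is a disjoint union of five zero-dimensional compacta, so Lemma~\ref{attach} applies. Let $H_x$ be generated by the images of all the groups $G_{(x,y,a,s)}$. Fix $y_1\in\mcc$ and $a_1\neq1$, and put $\gamma_x=e(x,y_1,a_1,\emptyset)$.

(1) Let $x\in A$ and let $N$ be normal and $C$-closed. For some $y$, the tree $T(x,y)$ has no infinite branch. By Lemma~\ref{wellfounded}, $e(x,y,a,\emptyset)\in N$ for all $a$. By (R3), this holds for every $y$.

Fix $y$, and suppose that $e(x,y,b,s)\in N$ for all $b$. For $n\in\bbn$, relation (R1) shows that $a\mapsto e(x,y,a,sn)N$ is a homomorphism from $\Alt_5$ to $\pi_1(X_A)/N$. By (R2), it is constant on conjugacy classes, so it kills commutators. Since $\Alt_5$ is perfect, it is trivial. By induction, $e(x,y,a,s)\in N$ for every finite sequence $s$, and (T2) gives the same for $s=*$. By (T1), all the loops $e_n(x,y,a,s)$ lie in $N$. Since $N$ is $C$-closed, $H_x\leq N$.

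(2) Let $x\notin A$. For every $y$, let $\beta_y$ be the leftmost infinite branch of $T(x,y)$. Let $\theta:\pi_1(Y_Z)\to\Alt_5$ send $a$ along $\beta_y$ at $(x,y,a)$, for all $y$ and $a$, and let it be trivial on $G_{(x',y,a,s)}$ for $x'\neq x$. Then $\theta$ is elementary and respects the tree relations. It trivially respects (R1)--(R3) over $x'\neq x$.

Over $x$, relations (R1) and (R3) are immediate from \eqref{values}. If $sn$ is an initial segment of $\beta_y$, then so is $s$, and both sides of (R2) are sent to $bab^{-1}$. Otherwise both sides are sent to $1$. So $\theta$ descends to $\pi_1(X_A)$, and Lemma~\ref{elementary} applies. By (R1), the function $a\mapsto e(x,y_1,a,\emptyset)$ is a homomorphism, and it splits $\theta$.
\end{proof}

The following lemma allows us to include fibrations in Theorem~\ref{thmA}; compare \cite{Brazas}.

\begin{lemma}\label{serre}
If $E\to X$ is a Serre fibration with unique path lifting, then the kernel $N$ of the action of $\pi_1(X)$ on the fiber over $x_0$ is $C$-closed.
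\end{lemma}

\begin{proof}
Let $f:\bbh^+\to X$ satisfy $f_\#(c_n)\in N$ for all $n$, and let $u_0$ be a point of the fiber. Lift $f\circ\iota$ from $u_0$, and call the endpoint $u$. Each $f\circ\ell_n$ lifts to a loop $\alpha_n$ at $u$. The lift of $f\circ\ell_\infty$ from $u$ runs through $\alpha_1,\alpha_2,\dots$ and ends at some point $u'$. Every neighborhood of $u'$ contains almost all $\alpha_n$, and hence contains $u$. So the function equal to $u$ on $[0,1)$ and to $u'$ at $1$ is a continuous lift of a constant path. Therefore $u'=u$, the loops $\alpha_n$ converge to $u$, and $f$ has a continuous lift starting at $u_0$. Thus $f_\#\pi_1(\bbh^+)$ fixes $u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $A$ be the set of constructible elements of $\mcc$, and build $X=X_A$ from a computable map $T$. The implication (1)$\Rightarrow$(2) is clear. A generalized covering lifts maps of cubes uniquely, which gives (2)$\Rightarrow$(3).

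Suppose that (4) fails, so that $A=\mcc$. Let $E\to X$ be a Serre fibration with unique path lifting and with $E$ path connected. By Lemma~\ref{serre} and Theorem~\ref{mainconstruction}(1), $\pi_1(X)$ acts trivially on the fiber over $x_0$. The action is also transitive, and path lifting gives bijections between fibers. So the fibration is injective. This proves (3)$\Rightarrow$(4).

If (4) holds, choose $x\notin A$ and $\theta$ as in Theorem~\ref{mainconstruction}(2). Then $H=\theta^{-1}(\Alt_4)$ is $D$-closed of index five, so $p_H$ is a five-sheeted generalized covering.
\end{proof}

\begin{remark}
The proof uses only that $A$ has a $\Sigma^1_2$ definition without parameters. So (4) may be replaced by any $\Sigma^1_3$ sentence. For instance, some explicit continuum has a nontrivial generalized covering if and only if $0^\#$ exists. By Proposition~\ref{upper}, the statement $\kappa(X)\neq\pi_1(X)$ is itself $\Sigma^1_3$ in a code for $X$, so this is optimal.
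\end{remark}

\subsection{Realizing groups}

\begin{proposition}\label{retract}
Every $\bS^1_2$-presented group $G$ is a retract of $\Gal(X)$ for a two-dimensional path-connected continuum $X$.
\end{proposition}

\begin{proof}
Let $A\subseteq\mcc^3$ give the relations of $G$, and choose $T$ as in \eqref{normalform}. Put $M=\mcc^3\times\mcc$ and $Z=\mcc\sqcup(M\times\bbs)$. Form $X$ from $Y_Z$ by imposing the tree relations and
\[e(\mathbf{x},y,\emptyset)=e(x_1)\,e(x_2)\,e(x_3)^{-1}\qquad\text{for }\mathbf{x}=(x_1,x_2,x_3)\in\mcc^3,\ y\in\mcc.\]
Since $\kappa(X)$ is $C$-closed, Lemma~\ref{wellfounded} shows that $x\mapsto e(x)$ defines a homomorphism $j:G\to\Gal(X)$.

Define an elementary homomorphism $\theta:\pi_1(Y_Z)\to G$ as follows. For $x\in\mcc$ and $g\in G_x$, put $\theta(g)=x^{w_1(g)}$. For $\mathbf{x}\notin A$ and each $y$, let $\theta$ send $x_1x_2x_3^{-1}$ along an infinite branch of $T(\mathbf{x},y)$ at $(\mathbf{x},y)$. For $\mathbf{x}\in A$, let $\theta$ be trivial on every $G_{(\mathbf{x},y,s)}$; in this case $x_1x_2x_3^{-1}=1$ in $G$. All the relations are respected. By Lemma~\ref{elementary}, $\theta$ descends to $\Gal(X)$, and $\theta\circ j$ is the identity.
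\end{proof}

\section{Generalized coverings of Peano continua}\label{section5}

\subsection{Adding a null sequence of arcs}
An \textit{arc extension} of a compactum $X$ is a compactum $X'$ obtained by attaching to $X$, by their endpoints, an infinite sequence of edges whose diameters tend to zero. Collapsing $X$ to a point gives a map $q:X'\to X'/X=\bbh$, which is injective off $X$.

Adding arcs is a standard way of obtaining local connectedness; see for instance \cite{CMRZZ}. We use the following version. Let $X$ be an infinite compactum, not necessarily connected, with a metric $d\leq1$. Choose finite sets $\{x_0\}=F_0\subseteq F_1\subseteq\cdots$ such that each $x\in X$ is within $2^{-k}$ of a point $x^{(k)}\in F_k$, and take $x_0^{(k)}=x_0$. For each $k$, join any two distinct points of $F_k$ at distance at most $2^{2-k}$ by a new edge of length $2^{2-k}$. Call the result $X^*$. No edge is shorter than the distance between its ends, so the natural metric on $X^*$ extends $d$.

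Let $\tau_x$ be the path from $x_0$ to $x$ that follows these edges through $x^{(0)},x^{(1)},\dots$. For $x\neq x'$, let $k$ be largest with $d(x,x')\leq2^{-k}$. Let $\sigma_{x,x'}$ follow $\tau_x$ backward to $x^{(k)}$, cross the edge of level $k$ to $x'^{(k)}$ if these points differ, and follow $\tau_{x'}$ to $x'$. Its length is at most $24\,d(x,x')$. Let $\sigma_{x,x}$ be constant. These paths show that $X^*$ is a Peano continuum. It is an arc extension of $X$, and $\dim X^*\leq\max\{\dim X,1\}$.

Although $X$ need not be a retract of $X'$, certain maps into $X'$ can be cut off on $X$. The next lemma is a form of the retraction onto a piece of a tree-graded space; compare \cite{BK}.

\begin{lemma}\label{cutoff}
Let $X'$ be an arc extension of $X$, and let $f:P\to X'$ be a map from a Peano continuum. Suppose that $q\circ f=l\circ g$ for maps $g:P\to\Delta$ and $l:\Delta\to\bbh$, where $\Delta$ is Hausdorff and contains no simple closed curve, and $l^{-1}(b_0)$ contains no arc. Let $v\in g(P)\cap l^{-1}(b_0)$. Then there is a unique map $f_v:P\to X$ that agrees with $f$ on $g^{-1}(v)$ and is constant on each component of $P\setminus g^{-1}(v)$.
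\end{lemma}

\begin{proof}
Note that $f(g^{-1}(v))\subseteq X$. Let $O$ be a component of $P\setminus g^{-1}(v)$. It is open, and its frontier is a nonempty subset of $g^{-1}(v)$. We claim that $f$ is constant on this frontier.

The set $g(O)$ is path connected and misses $v$. Since arcs in $\Delta$ are determined by their endpoints, any two arcs from $v$ to points of $g(O)$ share a nondegenerate initial segment. On one such arc, choose points $j_k\to v$ with $l(j_k)\neq b_0$. Let $y_k$ be the unique point of $X'$ with $q(y_k)=l(j_k)$. Suppose that $u$ is in the frontier of $O$ and $V$ is a path-connected neighborhood of $u$. Then $g(V)$ contains an arc from $v$ to a point of $g(O)$. So for large $k$ we have $j_k\in g(V)$, and hence $y_k\in f(V)$. Thus $f(u)=\lim y_k$, which does not depend on $u$.

Define $f_v$ on $O$ to be this constant; continuity allows no other choice. The function $f_v$ is locally constant off $g^{-1}(v)$. A connected neighborhood $V$ of a point of $g^{-1}(v)$ meets the frontier of each $O$ that it meets, so $f_v(V)\subseteq f(V)$. Hence $f_v$ is continuous.
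\end{proof}

The generalized universal covering space $\wt\bbh$ is an $\bbr$-tree \cite{FZ}, and by unique path lifting its fibers contain no arcs. So the lemma applies, with $\Delta=\wt\bbh$, whenever $q\circ f$ is trivial on $\pi_1$.

For the rest of this section, $X$ is a nondegenerate path-connected continuum, $i:X\to X^*$ is the inclusion, and $K=\ker q_\#\trianglelefteq\pi_1(X^*)$.

\begin{proposition}\label{transfer}
The homomorphism $i_\#$ is injective, and $i_\#^{-1}(\kappa(X^*))=\kappa(X)$. Hence $\Gal(X)$ embeds in $\Gal(X^*)$.
\end{proposition}

\begin{proof}
Let $v$ be the basepoint of $\wt\bbh$. For a based map $f:P\to X^*$ from a Peano continuum with $f_\#\pi_1(P)\leq K$, define $f_v$ using the based lift of $q\circ f$. By uniqueness, $(f\circ h)_v=f_v\circ h$ for based maps $h$ of Peano continua.

If $[\alpha]\in K$, then $q\circ\alpha$ lifts to a loop at $v$, and $\alpha_v$ is a loop in $X$ at $x_0$. Applying the preceding identity to homotopies and concatenations shows that $\rho[\alpha]=[\alpha_v]$ defines a homomorphism $\rho:K\to\pi_1(X)$. It satisfies $\rho\circ f_\#=(f_v)_\#$ for $f$ as above. Also $\rho\circ i_\#$ is the identity, so $i_\#$ is injective.

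We claim that $H=\rho^{-1}(\kappa(X))$ is $D$-closed in $\pi_1(X^*)$. Let $f:\bbd\to X^*$ satisfy $f_\#(D)\leq H$. The subgroup $K$ is $D$-closed, being the preimage of the trivial subgroup of $\pi_1(\bbh)$. So $f_\#\pi_1(\bbd)\leq K$ by Theorem~\ref{BFthm}(3). Now $(f_v)_\#(D)\leq\kappa(X)$, whence $\rho f_\#(d_\infty)=(f_v)_\#(d_\infty)\in\kappa(X)$. This proves the claim. Therefore $i_\#^{-1}(\kappa(X^*))\leq i_\#^{-1}(H)=\kappa(X)$. The reverse inclusion holds for any map.
\end{proof}

\subsection{Simple closed curves and the shape kernel}

\begin{lemma}\label{scc}
Let $P$ be a Peano continuum. If a normal $D$-closed subgroup $N\trianglelefteq\pi_1(P)$ contains every simple closed curve in $P$, then $N=\pi_1(P)$.
\end{lemma}

\begin{proof}
For paths with the same endpoints, write $\alpha\sim\beta$ if $\alpha\cdot\beta^-$ lies in $N$. This relation is compatible with concatenation. For an arc $\alpha$, let $\alpha[a,b]$ be the subarc from the point $a$ to the point $b$.

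We first show that $\alpha\sim\beta$ for any two arcs from $a$ to $b$. By Theorem~\ref{BFthm}(2), we may take $a$ as the basepoint. For $t\in[0,1]$, let $t'\leq t$ be the last time at which $\beta$ lies on $\alpha$, and put $\rho_t=\alpha[a,\beta(t')]\cdot\beta|_{[t',t]}$. Let $s<t$. If $\beta([s,t])$ misses $\alpha$, then $\rho_t\sim\rho_s\cdot\beta|_{[s,t]}$. Otherwise, let $s''\geq s$ be the first time at which $\beta$ lies on $\alpha$. Either $s'=s''$, or $\beta|_{[s',s'']}$ forms a simple closed curve with a subarc of $\alpha$. In both cases
\[\rho_t\sim\rho_s\cdot\beta|_{[s,s'']}\cdot\alpha[\beta(s''),\beta(t')]\cdot\beta|_{[t',t]}.\]
By uniform continuity of $\beta$, $\alpha$ and $\alpha^{-1}$, the path appended to $\rho_s$ has small diameter when $t-s$ is small. So $t\mapsto N[\rho_t]$ is a continuous lift of $\beta$ to $\wt P_N$. By unique path lifting, $N[\beta]=N[\rho_1]=N[\alpha]$.

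We may now define a section $\zeta:P\to\wt P_N$ by $\zeta(y)=N[\alpha]$, where $\alpha$ is any arc, possibly degenerate, from the basepoint $y_0$ to $y$. Let $\sigma$ be an arc from $y$ to $y'$, and let $u$ be its last point on $\alpha$. By the first step, $\alpha\cdot\sigma\sim\alpha[y_0,u]\cdot\sigma[u,y']$, which is an arc. So $\zeta(y')=N[\alpha\cdot\sigma]$. Since $P$ is locally arcwise connected, $\zeta$ is continuous. Hence $N=(p_N)_\#\pi_1(\wt P_N)=\pi_1(P)$.
\end{proof}

\begin{proposition}\label{kernel}
If $\kappa(X)=\pi_1(X)$, then $\kappa(X^*)=\pi^s(X^*)=K$.
\end{proposition}

\begin{proof}
Classical coverings pull back, and $\pi^s(\bbh)=1$. So $\kappa(X^*)\leq\pi^s(X^*)\leq K$. Let $[\alpha]\in K$, and let $\wt\alpha$ be the loop in $\wt\bbh$ that lifts $q\circ\alpha$. The image $P$ of $(\alpha,\wt\alpha)$ is a Peano continuum in $X^*\times\wt\bbh$, with projections $f:P\to X^*$ and $g:P\to\wt\bbh$. Each point of $\wt\bbh$ not lying over $b_0$ has at most one preimage under $g$.

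Let $S\subseteq P$ be a simple closed curve. If $g(S)$ is nondegenerate, it contains an arc. Choose an interior point $j$ of this arc that does not lie over $b_0$. Then $S\setminus g^{-1}(j)$ is path connected, and its image contains both ends of the arc but not $j$. This is impossible in a tree. So $g(S)$ is a single point, necessarily over $b_0$, and $f(S)\subseteq X$.

By hypothesis, every loop in $X$ lies in $\kappa(X^*)$. So Lemma~\ref{scc} applies to $N=f_\#^{-1}(\kappa(X^*))$, and it gives $[\alpha]\in\kappa(X^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $A$ be the set of constructible elements of $\mcc$, and consider $X_A^*$. The sets $F_k$ may be taken to be initial segments of an explicit dense sequence, so no parameters are needed. If $A=\mcc$, then $\kappa(X_A)=\pi_1(X_A)$ by Theorem~\ref{mainconstruction}(1). Proposition~\ref{kernel} then gives (1), with the embedding induced by $q_\#$.

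Suppose $x\notin A$. By Theorem~\ref{mainconstruction}(2) and Proposition~\ref{transfer}, $\Alt_5$ embeds in $\Gal(X_A^*)$ and $\gamma_x\notin\kappa(X_A^*)$. On the other hand, $\gamma_{x'}\in\kappa(X_A^*)\leq\pi^s(X_A^*)$ for all $x'$ in the dense set $A$. Lifts to a classical covering depend continuously on the path, so the loops in $\pi^s(X_A^*)$ form a closed set. Hence $\gamma_x\in\pi^s(X_A^*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC} and Corollary \ref{corC}]
The upper bounds are in Proposition~\ref{upper}. Part (1) holds for $X_A^*$ by Theorem~\ref{mainconstruction} and Proposition~\ref{transfer}. Part (2) follows from Propositions~\ref{retract} and~\ref{transfer}.

For the corollary, take $A$ to be $\bS^1_2$ but not analytic, and let $X=X_A^*$. Then $\kappa(X)$ is not analytic. So it differs from $\kappa_\xi$ for every countable $\xi$. It also differs from $\ker f_\#$ for every map $f$ to a Polish space, since such a kernel is analytic.
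\end{proof}

The next proposition shows that the failure of local connectedness in Theorem~\ref{thmA} is essential.

\begin{proposition}\label{peanoabsolute}
For Peano continua $X$, the statement $\kappa(X)=\pi_1(X)$ is $\Sigma^1_2$ in a code for $X$.
\end{proposition}

\begin{proof}
Sending the edges to paths in $X$ whose diameters tend to zero defines a retraction $r:X^*\to X$. Let $\Gamma\leq\pi_1(X^*)$ be the countable subgroup represented by finite edge loops. Note that $[\tau_x\cdot\sigma_{x,x'}\cdot\tau_{x'}^-]\in\Gamma$ for all $x,x'\in X$.

Given a loop $\alpha$ in $X$, define a map $f:\bbd\to X^*$ to be $\alpha$ on $B$ and $\sigma_{\alpha(s),\alpha(t)}$ on the semicircle over $[s,t]$. Then $f_\#(D)\leq\Gamma$ and $f_\#(d_\infty)=[\alpha]^{-1}$. So if $r_\#(\Gamma)\leq\kappa(X)$, then $[\alpha]\in\kappa(X)$. Thus $\kappa(X)=\pi_1(X)$ if and only if some retraction $r$ satisfies $r_\#(\Gamma)\leq\kappa(X)$. Since $\Gamma$ is countable, this is $\Sigma^1_2$ by Proposition~\ref{upper}.
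\end{proof}

\section{Generalized universal coverings}\label{section6}

For a compact metric space $X$, let $\eta(\delta)$ be the supremum, over all null-homotopic loops of diameter at most $\delta$, of the infimal diameter of a null-homotopy. By a Lebesgue number argument, $X$ is $1$-$UV_0$ if and only if $\eta(\delta)\to0$ as $\delta\to0$. The next lemma is close in spirit to the main theorem of \cite{BK}. Factoring a null-homotopy through a dendrite and filling the disk by convex hulls are familiar from the study of one-dimensional spaces; see \cite{CC}.

\begin{lemma}\label{uvzero}
If an infinite compactum $X$ is $1$-$UV_0$, then so is $X^*$.
\end{lemma}

\begin{proof}
Let $f:D^2\to X^*$ be a map and $\alpha=f|_{S^1}$. Take the monotone-light factorization $q\circ f=l\circ g$, with $g:D^2\to\Delta$ monotone and onto. The space $\Delta$ is a unicoherent Peano continuum, and $\dim\Delta\leq1$ because $l$ is light. So $\Delta$ is a dendrite or a point, and Lemma~\ref{cutoff} applies.

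For $v\in\Delta$, let $S_v=g^{-1}(v)\cap S^1$, and let $L_v$ be its convex hull. The fibers of $g$ are disjoint continua in the disk. So for $v'\neq v$, the set $S_{v'}$ lies in one component of $S^1\setminus S_v$, and the sets $L_v$ are pairwise disjoint. Each point of $L_v$ is a convex combination of three points of $S_v$. By compactness, $L=\bigcup_vL_v$ is closed, and the function $\overline g:L\to\Delta$ that equals $v$ on $L_v$ is continuous.

We claim that $L=D^2$. Otherwise, let $O$ be a component of $D^2\setminus L$. It is open in the plane. It is also convex, being an intersection of components of the sets $D^2\setminus L_v$. So its frontier is a simple closed curve in $L$. The fibers of $\overline g$ on this curve are the convex sets $L_v\cap\overline O$, which are connected proper subsets of the curve. A nondegenerate monotone image of a circle is a circle, and $\Delta$ contains none. This proves the claim.

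We define an extension $F:D^2\to X^*$ of $\alpha$ on each nonempty $L_v$. If $l(v)\neq b_0$, then $\alpha(S_v)$ is one point, and we let $F$ be constant on $L_v$. Suppose $l(v)=b_0$. The map $f_v$ is constant on the closure of each component of $S^1\setminus S_v$, so $\alpha$ takes the same value at the two ends of that component. Give $F$ this value on the corresponding chord. If $L_v$ has empty interior, this defines $F$ on $L_v$. Otherwise, it defines a loop on the frontier of $L_v$ with image $\alpha(S_v)$. This loop is a reparameterization of $f_v|_{S^1}$, so it is null-homotopic in $X$. Extend it over $L_v$ so that
\begin{equation}\label{small}
\diam F(L_v)\leq2\,\eta(\diam\alpha(S_v)).
\end{equation}

The function $F$ is continuous on each $L_v$. To prove that it is continuous, it suffices to consider $u_k\to u\in L_v$, where $u_k\in L_{v_k}$ and the $v_k\neq v$ are distinct, and to find a subsequence along which $F(u_k)\to F(u)$. We have $v_k\to v$. So we may assume that $S_{v_k}$ converges in the Hausdorff metric to a set $S'\subseteq S_v$, whose convex hull contains $u$. Let $I_k$ be the component of $S^1\setminus S_v$ containing $S_{v_k}$. We may assume that the $I_k$ are all distinct or all equal. In the first case, $S'$ is a point. In the second, $S'$ consists of endpoints of $I_k$. Either way, $F$ is constant on the convex hull of $S'$. Hence $\alpha(S_{v_k})$ converges to the point $F(u)$, and by \eqref{small} so does $F(L_{v_k})$.

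Thus $F$ is a null-homotopy of $\alpha$ of diameter at most $\diam\alpha+4\eta(\diam\alpha)$.
\end{proof}

In the next proof, encoding a projective statement by path components follows Ajtai and Becker \cite[37.11]{Kechris}. Multiplying by a circle to turn path components into homotopy classes is a device of Becker, also used in \cite{Wu}.

\begin{theorem}\label{reduction}
For every $\bP^1_2$ set $A\subseteq\mcc$, there is a Borel family $(X_b)_{b\in\mcc}$ of two-dimensional Peano continua such that $X_b$ is $1$-$UV_0$ if $b\in A$, and $X_b$ is not homotopically Hausdorff if $b\notin A$.
\end{theorem}

\begin{proof}
Choose a $G_\delta$ set $\Lambda\subseteq\mcc^3$ such that $b\in A$ if and only if for every $x$ there is a $y$ with $(b,x,y)\in\Lambda$. Write $\Lambda=\bigcap_j\bigcup_kU_{j,k}$, with $U_{j,k}$ clopen and increasing in $k$. Define a map $h:\mcc^3\times(0,1]\to[0,1]$ by
\[h(z,1/k)=\sum_{j\,:\,z\notin U_{j,k}}2^{-j}\]
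and linear interpolation. As $t$ decreases to $0$, the value $h(z,t)$ decreases to a limit, which is zero exactly when $z\in\Lambda$.

\textit{Step 1: a curve.} Fix $b$, and regard $\mcc$ as a subset of $\bbr$. Let $J\subseteq\bbr^4$ be the union of $\mcc\times\{0\}\times\{0\}\times[-1,1]$ and
\[\big\{\big((1-t)x,\ t(1-t)y,\ t,\ h(b,x,y,t)\sin(\pi/t)\big)\ \big|\ x,y\in\mcc,\ 0<t\leq1\big\}.\]
This is a one-dimensional compactum. Put $o=(0,0,1,0)$ and $\widehat x=(x,0,0,0)$. If $(b,x,y)\in\Lambda$, then the curve with parameters $x,y$ extends to a path from $\widehat x$ to $o$.

Conversely, take a path in $J$ from $\widehat x$ that meets $o$ only at its end. Before the end, its parameter $x$ is constant. After the last time at which $t=0$, its parameter $y$ is constant too. Continuity at that time forces the amplitude $h(b,x,y,t)$ to tend to zero. So $\widehat x$ is joined to $o$ in $J$ if and only if $(b,x,y)\in\Lambda$ for some $y$.

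\textit{Step 2: the space.} Let $W=(J\times S^1)\cup(\{o\}\times D^2)$, and let $\mu_x$ be the loop $\{\widehat x\}\times S^1$. If $\widehat x$ is joined to $o$, then $\mu_x$ is null-homotopic in $W$. If not, then $\mu_x$ is essential, because its path component projects to $S^1$.

The space $W$ is $1$-$UV_0$. Indeed, a small loop either lies in $\{o\}\times D^2$ or can be moved by a small homotopy into a slice $J\times\{u\}$. In the second case, if the loop is null-homotopic in $W$, then projection shows that the moved loop is null-homotopic in the slice. A null-homotopic loop in a one-dimensional metric space contracts in its own image \cite{CC}.

Let $W_\infty=\{\star\}\cup\bigsqcup_nW_n$ be the one-point compactification of a disjoint union of copies of $W$, and let $\mu_{x,n}$ be the copy of $\mu_x$ in $W_n$. Then $W_\infty$ is $1$-$UV_0$, and by Lemma~\ref{uvzero} so is $Y=W_\infty^*$. Let $R$ be the one-point compactification of $\mcc\times\bbn$. Let $\phi:R\times S^1\to Y$ be given by the loops $\mu_{x,n}$, with the constant loop $\star$ at infinity. Put
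\[Y'=Y\cup_\phi(R\times D^2)\qquad\text{and}\qquad X_b=(Y')^*.\]

These steps depend on $b$ in a Borel way. To see this, carry along in each space a dense sequence, starting at the basepoint, whose mutual distances are Borel functions of $b$. Distances to such a sequence embed the space in the Hilbert cube. Take each $F_k$ to be the shortest admissible initial segment of the sequence. With $Y$ in the Hilbert cube and $R\subseteq\bbr$, realize the disks of $Y'$ by
\[(r,tu)\mapsto\big(t\phi(r,u),\ t(1-t)u,\ 1-t,\ (1-t)r\big),\qquad u\in S^1,\ 0\leq t\leq1.\]
Then $X_b$ is the closure of a sequence of points of the Hilbert cube, each a Borel function of $b$.

\textit{Step 3: the case $b\in A$.} Every attaching loop is already null-homotopic in $Y$, so $\pi_1(Y)\to\pi_1(Y')$ is injective by Lemma~\ref{attach}. A loop in $Y'$ close to a point of $Y$ can be pushed radially into $Y$ by a small homotopy. If it is null-homotopic in $Y'$, then the pushed loop is null-homotopic in $Y$, and so bounds a small disk there. Every other point of $Y'$ has small neighborhoods whose path components are disks. Thus $Y'$ is $1$-$UV_0$, and by Lemma~\ref{uvzero} so is $X_b$.

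\textit{Step 4: the case $b\notin A$.} Choose $x$ such that $\mu_x$ is essential in $W$. Choose paths $\nu_n$ in $Y$ from $\star$ to the initial point of $\mu_{x,n}$, with diameters tending to zero. Define $f:\bbh\to Y$ by $f\circ\ell_n=\nu_n\cdot\mu_{x,n}\cdot\nu_n^-$. Each of these loops is null-homotopic in $X_b$.

Suppose that $X_b$ is homotopically Hausdorff. Then $f\circ\ell_\infty$ is null-homotopic in $X_b$ by Theorem~\ref{BFthm}(5), and hence in $Y'$ by Proposition~\ref{transfer}. By Lemma~\ref{attach}, its class in $\pi_1(Y)$ is a finite product of conjugates of loops $\mu_{x',m}^{\pm1}$. Choose $n$ larger than all the indices $m$ that occur. Let $c:Y\to Y_n$ collapse $W_\infty\setminus W_n$ to a point. Then $c\circ f\circ\ell_\infty$ is null-homotopic.

For $m\neq n$, the loop $c\circ f\circ\ell_m$ is a path followed, after a pause, by its reverse. These loops contract in their own images, and their diameters tend to zero, so they can all be contracted at once. It follows that $\mu_{x,n}$ bounds a disk $F:D^2\to Y_n$. Now $Y_n$ is an arc extension of the disjoint union of $W_n$ and a point. A lift of $q\circ F$ to $\wt\bbh$ sends $S^1$ to a single point $v$. The map $F_v$ of Lemma~\ref{cutoff} is then a null-homotopy of $\mu_{x,n}$ in $W_n$, a contradiction.
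\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
By Theorem~\ref{BFthm}(4), each of the five properties follows from $1$-$UV_0$ and implies the homotopically Hausdorff property. So Theorem~\ref{reduction} shows that each is $\bP^1_2$-hard.

For the upper bound, recall that the Peano continua form a Borel subset of the hyperspace. Being null-homotopic is an analytic condition on a loop. Hence each test map condition in Theorem~\ref{BFthm}(4) says that, for all $f$, one analytic condition implies another. This is $\bP^1_2$. Finally, a compactum is $1$-$UV_0$ if and only if for every rational $\epsilon>0$ there is a rational $\delta>0$ such that every map of $D^2$ whose boundary has diameter less than $\delta$ agrees on $S^1$ with a map of diameter less than $\epsilon$. This is also $\bP^1_2$, since that class is closed under countable unions and intersections.
\end{proof}

\end{document}
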